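\documentclass[11pt,a4paper]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{observation}[theorem]{Observation}

\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\Acc}{Acc}
\DeclareMathOperator{\KL}{KL}
\DeclareMathOperator{\E}{E}
\newcommand{\F}{\mathbb F}

\title{Sample-based testing at the optimal rate:\\ large alphabets, multitests and noisy samples}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that a property testing algorithm making a constant number $q$ of adaptive queries, over any finite alphabet $\Xi$, can be converted to a sample-based one that errs with probability $e^{-h}$ and uses $O((n\log|\Xi|)^{1-1/k}h^{1/k})$ samples. Here $k$ is an explicit integer, equal to $2q-3$ when $q\geq3$ and the original error is $1/3$. The bound is optimal in $n$, $|\Xi|$ and $h$ simultaneously, up to a constant factor for alphabets of at least polynomial size, and up to a factor of $n^{O(1/\log|\Xi|)}$ in general. In particular, over a fixed alphabet $o(n)$ samples suffice for testing $2^{o(n)}$ such properties at once, and a property with linear query complexity needs a proof of linear length in any constant-query Merlin-Arthur proof of proximity.

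The samples need not even be correct. Over a fixed alphabet the conversion works, with the same $k$, through any memoryless channel that allows an unbiased estimate of a letter. For example, a binary input can still be tested after each bit is flipped with probability $\frac12-\Theta(n^{-1/(2k)})$.
\end{abstract}

\section{Introduction}

An {\em $\epsilon$-test} for a property $L\subseteq\Xi^n$ reads a few letters of an input $w$. It accepts with probability at least $c$ if $w\in L$, and with probability at most $s<c$ if $w$ is $\epsilon$-far from $L$. A {\em sample-based} test \cite{GGR,GR} has no control over what it reads: each letter is revealed independently with probability $p$. Since this distribution is unrelated to $L$, one sample can serve many properties.

Following results for special classes of tests \cite{GR,FGL}, Fischer, Lachish and Vasudev \cite{FLV} proved that every non-adaptive $\epsilon$-test with a constant number $q$ of queries, over a fixed alphabet, gives a sample-based $2\epsilon$-test with $p=O(n^{-\alpha})$. Their $\alpha$ is of order $1/(q\log q)^2$, and for $2$-sided tests it also depends on $|\Xi|$ and $\epsilon$. They suggested that $1/q$ is the right value, at least for $1$-sided tests. Dall'Agnol, Gur and Lachish \cite{DGL}, building on \cite{GL}, extended the conversion to adaptive tests and showed that $\alpha=O(1/q)$ is necessary. An exponent of order $1/q$ was reached by Goldberg, Gur and Saraogi for relaxed local decoders, first non-adaptive \cite{GGS1} and then adaptive \cite{GGS2}. Carenini \cite{Car} gave a near-optimal conversion for non-adaptive $2$-sided tests.

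The order of the exponent leaves three issues unresolved. The first is scalability. Testing $r$ properties by repetition, as in \cite{FLV,DGL}, multiplies the sample size by $\log r$, which is useless once $\log r\geq n^\alpha$. The second is the alphabet. No conversion exists for alphabets of exponential size \cite{GR}, and one would like to know where the threshold lies. The third is whether the test needs to see correct letters at all.

All three answers are governed by one integer. For $q\geq2$ and $0<\delta<1$, let
\begin{equation}\label{eq:k}
k(q,\delta)=\max\left\{\left\lfloor\frac{b(q-1)+1}{a}\right\rfloor:\ a,b\text{ are positive integers with }\frac ab>\delta\right\}.
\end{equation}
The expression inside the floor is less than $(q-1)/\delta+1$. Considering $a=b=1$ and $a=q-1$ as well, we get
\[
\max\{q,\lceil (q-1)/\delta\rceil-1\}\leq k(q,\delta)\leq\lceil (q-1)/\delta\rceil .
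\]
Thus $k(q,\delta)=q$ when $\delta\geq1-1/q$. For $\delta=\frac12$ the best choice is $b=2a-1$, which gives $k(q,\frac12)=2q-3$ for $q\geq3$.

\begin{theorem}[main result, stated informally]\label{thm:main}
Fix $q\geq2$, $0<s<c\leq1$ and $\zeta>0$, and let $k=k(q,1-s/c)$. Suppose that $L\subseteq\Xi^n$ has an $\epsilon$-test with $q$ queries, possibly adaptive, and let $h\geq1$.
\begin{enumerate}
\item $L$ has a sample-based $(\epsilon+\zeta)$-test with error $e^{-h}$ whose expected number of samples is
\[
O\left((n\log|\Xi|)^{1-1/k}\,h^{1/k}\right).
\]
The hidden constant depends only on $q,c,s$ and $\zeta$.
\item Suppose that each sampled letter is kept with probability $\rho$, and is otherwise replaced by a uniformly random letter. If the original test is non-adaptive or the alphabet is fixed, then it suffices to multiply the sampling probability by $O(\rho^{-2})$, provided that it stays at most $1$. A corresponding statement holds for general memoryless channels.
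\item For suitable $\epsilon$ and $\zeta$, the first bound is optimal up to a constant factor when $|\Xi|\geq n^{\Omega(1)}$. For a fixed large alphabet, both bounds are optimal up to a factor of $n^{O(1/\log|\Xi|)}$.
\end{enumerate}
\end{theorem}

The formal statements are Theorems \ref{thm:two}, \ref{thm:channel} and \ref{thm:lower}. The conversions also apply to partial tests.

A non-adaptive $1$-sided test can be converted at the same rate while keeping its error $1$-sided (Theorem \ref{thm:one}). So the value $1/q$ suggested in \cite{FLV} is correct when the detection probability is at least $1-1/q$. It is incorrect in general, for example for detection probability $\frac12$, $q\geq4$ and a large fixed alphabet. For adaptive tests, keeping the error $1$-sided is far more expensive: $q$ has to be replaced by $2^q-1$, and Theorem \ref{thm:loweradaptive} shows that this is unavoidable.

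Some cases remain open. We treat only constant $q$, and we do not determine the best exponent for an individual fixed alphabet such as $\{0,1\}$. For noisy samples and adaptive tests, our constant depends on the alphabet. We make no claims about running time.

\subsection{Implications for multitests and privacy}

A {\em multitest} for $r$ properties tests all of them, and with probability at least $2/3$ all of its answers are correct. Theorem \ref{thm:main} replaces the factor $\log r$ of repetition by $(\log r)^{1/k}$. Over a fixed alphabet, the sample therefore stays sublinear in the whole range $r=2^{o(n)}$. Likewise, a constant-query Merlin-Arthur proof of proximity ($\mathcal{MAP}$, see \cite{MAP}) with any proof length $o(n)$ can be replaced by a sublinear test that uses no proof.

It was noted in \cite{FLV} that sampling hides the property from the holder of the input. Tolerance to noise gives privacy in the other direction as well. If every bit belongs to a different party, then each party may publish a bit that is almost independent of its own, and the tests can still be carried out.

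\subsection{Methods used}

As in \cite{FLV}, the sampling test goes over all assignments to a small {\em core} of frequently queried indexes. For each assignment it evaluates the original test using the {\em petals}, the parts of the query sets that lie outside the core. We consider a chain of $k$ cores whose size bounds grow by a factor of order $\log|\Xi|/p$ at each step. The first bound is of order $h/p$, so $h$ is paid for once along the chain rather than at every step.

Our condition for a query set to be usable with a core is the good boundary condition of \cite{GGS1}. The {\em thinness} that it implies is a strengthening of their spreadness; a ranked form of spreadness is also used in \cite{Car}. To obtain the exact value of $k$ we use two consecutive cores together. This leads to a fractional covering problem on a path, whose solution is (\ref{eq:k}).

For adaptive tests we use two ideas of \cite{GGS2}: guessing the core, and the capped Horvitz--Thompson estimator. The additional difficulty here is that an estimate made with the smaller core must remain valid after the larger core is chosen, although there are too many larger cores for a union bound.

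With noise the estimators take both signs, so the capping argument does not apply. Instead we show by a moment computation that thinness makes an uncapped estimator exponentially concentrated. Spreadness alone does not do this, even without noise \cite{GGS2}.

The lower bounds use linear secret sharing, applied recursively along a forest whose $k$ levels correspond to the $k$ cores.

\section{Preliminaries}

\subsection{Large deviation bounds}

Let $\mu_p$ be the distribution of a set $U\subseteq[n]$ that contains each index independently with probability $p$. We use the Chernoff bound in the following form: if $Y$ is binomial and $\E Y\leq x/4$, then $\Pr[Y\geq x]\leq(e/4)^x\leq e^{-x/3}$. We also use the following.

\begin{lemma}[self-bounding functions, \cite{MR}]\label{lem:MR}
Let $a\geq1$, and let $G$ be a non-negative function on the subsets of $[n]$. Suppose that for all $U$ and $i$ we have $0\leq G(U)-G(U\setminus\{i\})\leq1$, and that $\sum_i(G(U)-G(U\setminus\{i\}))\leq aG(U)$. Then for $U\sim\mu_p$ and $x>0$, each of the events $G\geq\E G+x$ and $G\leq\E G-x$ has probability at most $\exp(-x^2/(2a(\E G+x)))$.
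\end{lemma}

\subsection{Words and weighted families}

Throughout, $\ell=\log_2|\Xi|\geq1$. A word is {\em $\epsilon$-far} from $L$ if its normalized Hamming distance from every word of $L$ exceeds $\epsilon$. We write $w_U$ for the restriction of $w$ to $U$. For $\sigma\in\Xi^C$, the word $w_{\sigma,C}$ equals $\sigma$ on $C$ and $w$ elsewhere.

A {\em weighted family} $\mathcal F$ is a finite list of subsets of $[n]$, possibly with repetitions, each having a non-negative weight. Its total weight is $\wt(\mathcal F)$. The {\em degree} of an index is the total weight of the members containing it.

\subsection{Property testing}

\begin{definition}
Let $L'\subseteq L\subseteq\Xi^n$ and $0<s<c\leq1$. An {\em $(\epsilon,c,s,q)$-test} for $(L',L)$ makes at most $q$ queries, accepts every word of $L'$ with probability at least $c$, and accepts every word $\epsilon$-far from $L$ with probability at most $s$.

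A {\em $p$-sampling $\epsilon$-test with error $\eta$} receives $(U,w_U)$ for $U\sim\mu_p$, and errs on each such word with probability at most $\eta$. A test is {\em $1$-sided} if it always accepts the words of $L'$.
\end{definition}

Ordinary testing is the case $L'=L$, and the general case is called {\em partial} testing. We always assume $q\geq2$ and write $\delta=1-s/c$.

We view a test as a distribution over decision trees of depth at most $q$ that never repeat a query, and we discard trees of probability zero. The test is {\em non-adaptive} if in each tree all branches query the same set. A leaf $\lambda$ has a query set $Q_\lambda$ and prescribes the letters on it. Its weight is the probability of its tree. Let $\Acc(x)$ be the weighted family of query sets of the accepting leaves consistent with $x$, so that $\wt(\Acc(x))$ is the probability of accepting $x$.

\section{Chains of cores and thin families}\label{sec:chains}

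In this section we fix $q\geq2$ and $\delta,\zeta\in(0,1)$, and let $k=k(q,\delta)$. The goal is Lemma \ref{lem:split}, which finds two cores that together handle more than a $1-\delta$ fraction of the query sets. We begin with the meaning of $k$.

\begin{lemma}[covering a path]\label{lem:path}
The following hold.
\begin{enumerate}
\item There are $f>\delta$ and a distribution over sets $V\subseteq[k]$ of size at most $q$, such that $\Pr[\{j,j+1\}\subseteq V]\geq f$ for every $j\in[k-1]$.
\item There is a probability vector $(y_1,\dots,y_k)$ with $y_k>0$, such that every $V\subseteq[k+1]$ of size at most $q$ satisfies $\sum_{j:\{j,j+1\}\subseteq V}y_j\leq\delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $a,b$ with $a/b>\delta$ and $ak-1\leq b(q-1)$. Concatenate $a$ copies of the sequence $1,\dots,k$. The $ak-1$ pairs of adjacent terms can be covered by $b$ windows of at most $q$ consecutive terms. Since $q\leq k$, no window contains a value twice. Hence every pair $\{j,j+1\}$ appears in at least $a$ windows, and a uniformly random window proves the first item.

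For the second item, suppose that no probability vector satisfies the inequalities. By the minimax theorem, some distribution over subsets of $[k+1]$ of size at most $q$ covers each edge of the path $1,\dots,k+1$ with probability greater than $\delta$. We may take it to be rational. So there are sets $V_1,\dots,V_b$ such that every edge lies in at least $a$ of them, where $a/b>\delta$.

Assign every edge to exactly $a$ sets containing it. The edges assigned to one set form vertex-disjoint maximal subpaths, which we call pieces, with at most $q$ vertices in total. At every inner vertex of the path, as many pieces end as begin. Joining them up, we partition all the pieces into $a$ copies of the path.

Consider the bipartite multigraph in which each piece joins its copy to its set. Some connected component has $a'$ copies and $b'$ sets with $a'/b'>\delta$. It has at least $a'+b'-1$ pieces. These have $a'k$ edges in total, and each has one more vertex than edges. Therefore $a'k+a'+b'-1\leq b'q$, that is, $a'(k+1)\leq b'(q-1)+1$. This contradicts (\ref{eq:k}).

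So a vector $y$ exists. If $y_k$ were zero, then averaging its inequalities over the distribution of the first item would give $f\leq\delta$.
\end{proof}

A {\em chain} is a sequence $\emptyset=K_0\subseteq K_1\subseteq\dots\subseteq K_k\subseteq[n]$. We extend it by $K_j=[n]$ for $j>k$.

\begin{definition}[good sets]
For $0\leq j\leq k$, a set $Q$ is {\em $j$-good} if $|Q\cap(K_{j+r}\setminus K_j)|<r$ for every $r\geq1$. For $j\in[k]$, it is {\em $j$-bad} if it is neither $j$-good nor $(j-1)$-good.
\end{definition}

Note that $Q$ is $k$-good exactly when $Q\subseteq K_k$.

\begin{lemma}\label{lem:bad}
If $|Q|\leq q$, then $\sum_{j:\,Q\text{ is $j$-bad}}y_j\leq\delta$.
\end{lemma}

\begin{proof}
Let the level of an index be the least $j$ for which it lies in $K_j$. Process the elements of $Q$ in any order, placing each at the largest unoccupied integer not exceeding its level. Let $V$ be the set of occupied integers in $[k+1]$.

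If $0\leq j\leq k$ and $j+1\notin V$, then all elements with levels in $[j+1,j+r]$ were placed in $[j+2,j+r]$. There are thus fewer than $r$ of them, so $Q$ is $j$-good. Hence a $j$-bad set has $\{j,j+1\}\subseteq V$, and Lemma \ref{lem:path} applies.
\end{proof}

We need to lose strictly less than a $\delta$ fraction of the weight, and for this we enlarge the last core. Let $m=\lceil4q/\zeta\rceil$, assume $n\geq m$, and partition $[n]$ into $m$ parts of size at most $2n/m$. Let $\mathcal R$ consist of all unions of $q$ parts, with repetitions allowed. Then $|\mathcal R|\leq m^q$, every $R\in\mathcal R$ has size at most $\zeta n/2$, and every set of size at most $q$ lies in some $R\in\mathcal R$.

\begin{definition}[splits]
A {\em split} is a pair $(j,R)$, where either $j\in[k-1]$ and $R=\emptyset$, or $j=k$ and $R\in\mathcal R$. Its {\em cores} are $B=K_{j-1}$ and $C=K_j\cup R$.
\begin{itemize}
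\item A set $Q$ is {\em early} if it is $(j-1)$-good and misses $C\setminus B$. Its {\em petal} is $Q\setminus B$.
\item A set $Q$ is {\em late} if it meets $C\setminus B$ and $Q\setminus R$ is $j$-good. Its {\em petal} is $Q\setminus C$.
\end{itemize}
\end{definition}

No set is both early and late. When $j=k$, the petal of a late set is empty.

\begin{lemma}[splitting lemma]\label{lem:split}
There is $g=g(q,\delta,\zeta)\in(0,1)$ with the following property. For every chain, and every weighted family $\mathcal F$ of sets of size at most $q$, there is a split for which the early and late members have total weight at least $(1-\delta+g)\wt(\mathcal F)$.
\end{lemma}

\begin{proof}
Let $j<k$. A $(j-1)$-good set misses $K_j\setminus K_{j-1}$, so it is early. A $j$-good set either meets $K_j\setminus K_{j-1}$ and is late, or misses it and is $(j-1)$-good. Thus only $j$-bad sets are lost.

Let $j=k$. Every subset of $C$ is either late, or contained in $B$ and hence early. This covers the $k$-good sets and the subsets of $R$. A $(k-1)$-good set has at most one element outside $B$, so it is early or contained in $C$. Thus only $k$-bad sets that are not contained in $R$ are lost.

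Normalize $\wt(\mathcal F)=1$, and let $b_j$ be the weight of the $j$-bad members. Lemma \ref{lem:bad} gives $\sum_jy_jb_j\leq\delta$. Set $g=y_km^{-q}\delta/2$. If $b_k\leq\delta/2$, then any split with $j=k$ works. Otherwise, choose $R$ containing at least an $m^{-q}$ fraction, by weight, of the $k$-bad members. The losses of the $k$ splits are at most $b_1,\dots,b_{k-1}$ and $(1-m^{-q})b_k$. Their average under $y$ is at most $\delta-g$.
\end{proof}

We now choose the sizes of the cores. Given $h\geq1$ and $p$, set
\[
N_j=(\Lambda/p)^j\ell^{j-1}h\quad(1\leq j\leq k+1),\qquad M_j=pN_{j+1}\quad(0\leq j\leq k).
\]
The $M_j$ are increasing, $M_0=\Lambda h$, and $M_j=\Lambda\ell N_j$ for $j\geq1$. Every conversion will assume
\begin{equation}\label{eq:p}
\Gamma\left(\ell^{k-1}h/n\right)^{1/k}\leq p\leq1 .
\end{equation}
The constant $\Lambda$ is chosen to be large after all other constants, and then $\Gamma$ is chosen to be large in terms of $\Lambda$. In the proofs, $O(\cdot)$ never hides a dependence on these two. Condition (\ref{eq:p}) gives $n\geq\Gamma^k\geq m$ and $N_k\leq(\Lambda/\Gamma)^kn$. We will use the following consequences.

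\begin{observation}\label{obs:constants}
If $|K_k|=O(N_k)$, then every split has $|C|\leq\zeta n$. Also, if for each $0\leq j\leq k$ we are given $\exp(O(M_j/\Lambda))$ events, each of probability $O(e^{-\tau M_j})$ for a constant $\tau>0$, then their union has probability at most $e^{-h}$.
\end{observation}

\begin{proof}
The first claim holds because $|R|\leq\zeta n/2$ and $\Gamma$ is large. For the second, when $\Lambda$ is large the union bound gives $O(e^{-\tau\Lambda h/2})$.
\end{proof}

\begin{definition}[thin families]
A weighted family is {\em $M$-thin} if, for every $W\subseteq[n]$ and $r\geq1$, the members having at least $r$ elements in $W$ have total weight at most $|W|p^r/M$.
\end{definition}

Deleting members, or replacing them by subsets, preserves thinness.

\begin{lemma}\label{lem:thin}
Suppose that for each $t\in[k]$, all indexes outside $K_t$ have degree at most $1/N_t$ in $\mathcal F$. Then for every split $(j,R)$, the petals of the early members are $M_{j-1}$-thin, and the petals of the late members are $M_j$-thin.
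\end{lemma}

\begin{proof}
The petals are $i$-good and disjoint from $K_i$, where $i=j-1$ or $i=j$ respectively. If such a petal has at least $r$ elements in $W$, then one of them is outside $K_{i+r}$. This forces $i+r\leq k$, and the weight in question is at most $|W|/N_{i+r}\leq|W|p^{r-1}/N_{i+1}=|W|p^r/M_i$.
\end{proof}

\section{A conversion that preserves $1$-sided error}

\begin{theorem}\label{thm:one}
Suppose that $(L',L)$ has an $(\epsilon,1,1-\delta,q)$-test, and let $\zeta\in(0,1)$. Let $q^*=q$ if the test is non-adaptive and $q^*=2^q-1$ otherwise, and let $k=k(q^*,\delta)$. There is $\Gamma=\Gamma(q,\delta,\zeta)$ such that, for all $h\geq1$ and $p$ satisfying (\ref{eq:p}), the pair $(L',L)$ has a $1$-sided $p$-sampling $(\epsilon+\zeta)$-test with error $e^{-h}$.
\end{theorem}

We need two tools, which will also serve in the next section. The first is the estimator of \cite{GGS2}. We include its short analysis in the form that we need.

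\begin{definition}[capped estimator, \cite{GGS2}]
Let $\mathcal P$ be a weighted family with members $P_\lambda$ and weights $\omega_\lambda$. For $U\subseteq[n]$, set $X_\lambda=\omega_\lambda p^{-|P_\lambda|}$ if $P_\lambda\subseteq U$, and $X_\lambda=0$ otherwise. Then $Z_\kappa(\mathcal P)$ is the maximum of $\sum_\lambda z_\lambda$, subject to $0\leq z_\lambda\leq X_\lambda$ for all $\lambda$, and $\sum_{\lambda:\,i\in P_\lambda}z_\lambda\leq\kappa$ for all $i\in[n]$.
\end{definition}

\begin{lemma}\label{lem:cap}
Let $\mathcal P$ have weight at most $1$ and members of size at most $q$. Let $0<\gamma<1$, $M>0$, $\kappa=q^2/(\gamma M)$ and $\tau=\gamma^3/(4q^3)$. For $U\sim\mu_p$, the following hold.
\begin{enumerate}
\item $\Pr[Z_\kappa(\mathcal P)\geq\wt(\mathcal P)+\gamma]\leq e^{-\tau M}$.
\item If $\mathcal P$ is $M$-thin, then $\Pr[Z_\kappa(\mathcal P)\leq\wt(\mathcal P)-2\gamma]\leq e^{-\tau M}$.
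\end{enumerate}
\end{lemma}

\begin{proof}
Write $Z=Z_\kappa(\mathcal P)$, and let $z$ be optimal for $U$. Removing $i$ from $U$ does not increase $Z$, and decreases it by at most $\sum_{\lambda:\,i\in P_\lambda}z_\lambda\leq\kappa$. These quantities sum to at most $qZ$. So Lemma \ref{lem:MR} applies to $Z/\kappa$ with $a=q$. Since $\E Z\leq\wt(\mathcal P)\leq1$, a deviation of $\gamma$ in a given direction has probability at most $\exp(-\gamma^2/(4q\kappa))=e^{-\tau M}$.

It remains to show that $\E Z\geq\wt(\mathcal P)-\gamma$ when $\mathcal P$ is thin. Let $S_\lambda$ be the sum of $X_{\lambda'}$ over all $\lambda'$ for which $P_{\lambda'}$ meets $P_\lambda$. Setting $z_\lambda=X_\lambda$ when $S_\lambda\leq\kappa$, and $z_\lambda=0$ otherwise, gives a feasible solution. Thinness with $W=P_\lambda$ gives
\[
\E[S_\lambda\mid P_\lambda\subseteq U]=\sum_{\lambda':\,P_{\lambda'}\cap P_\lambda\neq\emptyset}\omega_{\lambda'}\,p^{-|P_{\lambda'}\cap P_\lambda|}\leq\sum_{r=1}^qp^{-r}\cdot\frac{qp^r}{M}=\gamma\kappa .
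\]
By Markov's inequality, $\E z_\lambda\geq(1-\gamma)\omega_\lambda$.
\end{proof}

The second tool is a count of the possible cores. Let $D(i)$ be the probability that the tree chosen by the test has a node querying $i$. Then $\sum_iD(i)\leq|\Xi|^q$. For $j\in[k]$, a {\em $j$-guess} is a pair $(K,\sigma)$ with $K\subseteq\{i:D(i)>1/N_j\}$, $|K|\leq2^qN_j$ and $\sigma\in\Xi^K$. The only $0$-guess is the empty one.

\begin{observation}\label{obs:guess}
There are $\exp(O(M_j/\Lambda))$ $j$-guesses.
\end{observation}

\begin{proof}
For $j\geq1$, a guess consists of at most $x=2^qN_j$ index-letter pairs, out of at most $|\Xi|^{q+1}x$ possible ones. So the number of guesses is at most $(e|\Xi|^{q+1})^x=\exp(O(\ell N_j))$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:one}]
The sampling test accepts if and only if some $u\in L'$ has $u_U=w_U$. It is clearly $1$-sided. We apply Section \ref{sec:chains} and Lemma \ref{lem:cap} with $q^*$ in place of $q$, and with $\gamma=g/6$.

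Fix $w$ that is $(\epsilon+\zeta)$-far from $L$. For every $j$-guess $(K,\sigma)$, consider the sets $Q_\lambda\setminus K$, where $\lambda$ ranges over the rejecting leaves consistent with $w_{\sigma,K}$. If they have an $M_j$-thin subfamily of weight at least $g/2$, fix one. By Lemma \ref{lem:cap} and Observations \ref{obs:constants} and \ref{obs:guess}, with probability at least $1-e^{-h}$ all fixed subfamilies have a positive estimate. Then each of them has a member contained in $U$. Assume that this happens, and suppose that some $u\in L'$ has $u_U=w_U$.

For each tree $T$, let $Q^*_T$ be the set of indexes that $T$ queries on some word $x$ with $x_i\in\{u_i,w_i\}$ for all $i$. Every query has at most two possible answers on such words, so $|Q^*_T|\leq q^*$. Give $Q^*_T$ the weight of $T$, and let $K_t$ consist of the indexes of degree greater than $1/N_t$ in this family. Then $(K_t,u_{K_t})$ is a $t$-guess.

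Take the split given by Lemma \ref{lem:split}. The word $x'=w_{u_C,C}$ is $\epsilon$-far from $L$, so the trees rejecting it have weight at least $\delta$. Among them, those with an early or late $Q^*_T$ have weight at least $g$.

Suppose that the early ones have weight at least $g/2$. On $x'$ they query nothing in $C\setminus B$, so they reach the same leaves on $w_{u_B,B}$. By Lemma \ref{lem:thin}, a subfamily was therefore fixed for the guess $(B,u_B)$. This yields a rejecting leaf consistent with $w_{u_B,B}$ whose query set lies in $B\cup U$. That leaf is consistent with $u$, which is impossible for a $1$-sided test.

Otherwise the late ones have weight at least $g/2$. For $j<k$, the same argument applies to the guess $(C,u_C)$. For $j=k$, their rejecting leaves query only indexes of $C$, so they are already consistent with $u$.
\end{proof}

\section{A conversion of an adaptive $2$-sided test to a sampling test}

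\begin{theorem}\label{thm:two}
Suppose that $(L',L)$ has an $(\epsilon,c,s,q)$-test. Let $\zeta\in(0,1)$ and $k=k(q,1-s/c)$. There is $\Gamma=\Gamma(q,c,s,\zeta)$ such that, for all $h\geq1$ and $p$ satisfying (\ref{eq:p}), the pair $(L',L)$ has a $p$-sampling $(\epsilon+\zeta)$-test with error $e^{-h}$.
\end{theorem}

This gives the first item of Theorem \ref{thm:main}, since if no $p$ satisfies (\ref{eq:p}) we may read the whole input.

Here the estimates for early and late sets have to be added up. To control the effect of the larger core on the early estimate, we need cores that are much smaller than the trivial bound $qN_j$. A change of scale provides them.

\begin{lemma}\label{lem:shift}
Let $\tau>0$, and let $\mathcal F$ have weight at most $1$ and members of size at most $q$. There is an integer $0\leq t<\lceil2qk/\tau\rceil$ such that, for every $j\in[k]$, at most $\tau2^tN_j$ indexes have degree greater than $1/(2^tN_j)$.
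\end{lemma}

\begin{proof}
Let $n_{j,t}$ be the number of these indexes. An index of degree $d$ contributes at most $2d$ to $\sum_tn_{j,t}/(2^tN_j)$, by summing a geometric series. Hence $\sum_t\sum_jn_{j,t}/(2^tN_j)\leq2qk$, and the claim follows by averaging over $t$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:two}]
Let $\gamma=gc/10$ and $\tau=\gamma^3/(4q^3)$. For each of the constantly many values of $t$ in Lemma \ref{lem:shift}, {\em scale $t$} is obtained by replacing $h$ with $2^th$ in the definitions of $N_j$, $M_j$ and the guesses. At a given scale, $Z_j$ denotes the estimator with cap $\kappa_j=q^2/(\gamma M_j)$.

\medskip\noindent{\em The test.}
For each $u\in L'$, choose a scale by applying Lemma \ref{lem:shift} to $\Acc(u)$. At this scale, let $K_j$ consist of the indexes of degree greater than $1/N_j$ in $\Acc(u)$. Then $|K_j|\leq\tau N_j$, and $(K_j,u_{K_j})$ is a $j$-guess. Choose a split $(j,R)$ by Lemma \ref{lem:split}. Let $\mathcal A_u$ and $\mathcal B_u$ be the petals of the early and of the late members of $\Acc(u)$, so that
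\[
\wt(\mathcal A_u)+\wt(\mathcal B_u)\geq(1-\delta+g)c=s+10\gamma .
\]
All these choices depend only on $u$. The sampling test accepts if and only if some $u\in L'$ satisfies $u_U=w_U$ and
\begin{equation}\label{eq:accept}
Z_{j-1}(\mathcal A_u)+Z_j(\mathcal B_u)>s+5\gamma .
\end{equation}
If $w\in L'$, then by Lemmas \ref{lem:thin} and \ref{lem:cap} the choice $u=w$ fails with probability at most $2e^{-\tau\Lambda h}\leq e^{-h}$.

\medskip\noindent{\em Events for a far input.}
Now fix $w$ that is $(\epsilon+\zeta)$-far from $L$. Consider any scale, any split $(j,R)$, and any $(j-1)$-guess $(B,\sigma)$. Let $H$ be the set of indexes of degree greater than $\gamma/(\tau N_j)$ in $\Acc(w_{\sigma,B})$. Let $\mathcal A'$ consist of those sets $Q\setminus B$, for $Q\in\Acc(w_{\sigma,B})$, that miss $H\cup R$. We require
\begin{equation}\label{eq:early}
Z_{j-1}(\mathcal A')\leq\wt(\mathcal A')+\gamma\qquad\text{and}\qquad\kappa_{j-1}|H\cap U|\leq\gamma .
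\end{equation}
Each requirement fails with probability at most $e^{-\tau M_{j-1}}$. For the first, this is Lemma \ref{lem:cap}. For the second it is the Chernoff bound, because
\[
\E|H\cap U|\leq\frac{pq\tau N_j}{\gamma}=\frac{\gamma^2M_{j-1}}{4q^2}=\frac{\gamma}{4\kappa_{j-1}} .
\]

If $j<k$, consider in addition any $j$-guess $(C,\sigma')$. Let $\mathcal B'$ consist of the sets $Q\setminus C$, for those $Q\in\Acc(w_{\sigma',C})$ that meet $C\setminus B$. We require
\begin{equation}\label{eq:late}
Z_j(\mathcal B')\leq\wt(\mathcal B')+\gamma ,
\end{equation}
which fails with probability at most $e^{-\tau M_j}$. Note that (\ref{eq:early}) does not involve the $j$-guess. So by Observation \ref{obs:guess} and the union bound of Observation \ref{obs:constants}, taken over all scales, all requirements hold with probability at least $1-e^{-h}$. Assume that they do.

\medskip\noindent{\em Rejection.}
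Let $u\in L'$ satisfy $u_U=w_U$, and take its scale, split and cores $B\subseteq C$. Put $x=w_{u_B,B}$ and $x'=w_{u_C,C}$. Define $H$, $\mathcal A'$ and $\mathcal B'$ from these two words as above. When $j=k$, we keep in $\mathcal B'$ only the members that come from sets $Q\subseteq C$; then $Z_k(\mathcal B')=\wt(\mathcal B')$, so (\ref{eq:late}) holds in this case too.

The members of $\mathcal A'$ miss $H$, so those meeting $K_j$ have weight at most $|K_j|\gamma/(\tau N_j)\leq\gamma$. The others come from leaves that miss $C\setminus B$. These leaves are consistent with $x'$, and are distinct from the leaves of $\mathcal B'$. Since $x'$ is $\epsilon$-far from $L$,
\[
\wt(\mathcal A')+\wt(\mathcal B')\leq\wt(\Acc(x'))+\gamma\leq s+\gamma .
\]

The words $u$ and $x'$ agree on $C\cup U$. Hence every member of $\mathcal B_u$ contained in $U$ is also a member of $\mathcal B'$, and $Z_j(\mathcal B_u)\leq Z_j(\mathcal B')$. Similarly, $u$ and $x$ agree on $B\cup U$, and the members of $\mathcal A_u$ miss $R$. Hence every member of $\mathcal A_u$ contained in $U$ either belongs to $\mathcal A'$ or meets $H\cap U$. The cap bounds the contribution of the latter kind, so
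\[
Z_{j-1}(\mathcal A_u)\leq Z_{j-1}(\mathcal A')+\kappa_{j-1}|H\cap U| .
\]
With (\ref{eq:early}) and (\ref{eq:late}), the left side of (\ref{eq:accept}) is therefore at most $s+4\gamma$. This holds for every candidate $u$, so the test rejects.
\end{proof}

\section{A conversion to a test through a noisy channel}

A {\em channel} assigns to each letter $a\in\Xi$ a distribution $\Phi_a$ over a finite output set. A test {\em through the channel} knows $\Phi$ and receives independent outputs $Y_i\sim\Phi_{w_i}$ for $i\in[n]$. Below, $\|\cdot\|$ is the $\ell_1$ norm on $\mathbb R^\Xi$, and $e_a$ is the unit vector of the letter $a$.

\begin{definition}[strength]
A channel has {\em strength at least $p$} if its outputs $Y$ can be assigned vectors $\nu(Y)\in\mathbb R^\Xi$ such that, for every $a$ and $Y\sim\Phi_a$, we have $\E\nu(Y)=e_a$ and $\E\|\nu(Y)\|^2\leq1/p$.
\end{definition}

Sampling with probability $p$ has strength at least $p$: assign $e_a/p$ to a revealed letter $a$, and $0$ to an unrevealed one. In {\em $(\pi,\rho)$-noisy sampling}, each index is sampled with probability $\pi$. Its letter is then reported with probability $\rho$, and otherwise a uniformly random letter is reported. Assigning $(e_a-(1-\rho)\mathbf1/|\Xi|)/(\pi\rho)$ to the report $a$ shows that the strength is at least $\pi\rho^2/4$.

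\begin{theorem}\label{thm:channel}
Suppose that $(L',L)$ has an $(\epsilon,c,s,q)$-test. Let $\zeta\in(0,1)$ and $k=k(q,1-s/c)$. There is $\Gamma$ such that, for all $h\geq1$ and $p$ satisfying (\ref{eq:p}), the pair $(L',L)$ has an $(\epsilon+\zeta)$-test with error $e^{-h}$ through every channel of strength at least $p$. The constant $\Gamma$ depends only on $q,c,s,\zeta$ if the original test is non-adaptive, and also on $|\Xi|$ otherwise.
\end{theorem}

The main step is the following estimation lemma.

\begin{lemma}\label{lem:moment}
For every $q$ and $\gamma\in(0,1)$ there is $\tau>0$ with the following property. Let $(P_\lambda,\omega_\lambda)$ be an $M$-thin family of weight at most $1$ with members of size at most $q$, and let $\varphi_\lambda:\Xi^{P_\lambda}\to[0,1]$. Then $F(w)=\sum_\lambda\omega_\lambda\varphi_\lambda(w_{P_\lambda})$ can be estimated within $\gamma$ through any channel of strength at least $p$, with failure probability at most $e^{2-\tau M}$ for every $w$.
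\end{lemma}

\begin{proof}
Extend each $\varphi_\lambda$ multilinearly, identifying $a$ with $e_a$. Its absolute value is then at most the product of the norms of its arguments. Let $\beta=\gamma/(4q)$. Set $v_i=\nu(Y_i)$ if $\|\nu(Y_i)\|\leq1/(\beta p)$, and $v_i=0$ otherwise. The estimate is
\[
\hat F=\sum_\lambda\omega_\lambda\,\varphi_\lambda\big((v_i)_{i\in P_\lambda}\big).
\]
Let $\bar v_i=\E v_i$ and $\xi_i=v_i-\bar v_i$. We have $\|\bar v_i-e_{w_i}\|\leq\beta p\E\|\nu(Y_i)\|^2\leq\beta$. Hence $\|\bar v_i\|\leq2$ and $|\E\hat F-F(w)|\leq(1+\beta)^q-1\leq\gamma/2$. For integers $d\geq2$, we also have
\begin{equation}\label{eq:xi}
\E\|\xi_i\|^d\leq2^d\E\|v_i\|^d\leq2^d(\beta p)^{-(d-1)} .
\end{equation}

By multilinearity, $\hat F-\E\hat F$ is a sum over pairs $(\lambda,S)$ with $\emptyset\neq S\subseteq P_\lambda$. The corresponding term is $\omega_\lambda\varphi_\lambda$, evaluated at $\xi_i$ for $i\in S$ and at $\bar v_i$ elsewhere.

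Let $t$ be a positive even integer, and expand $\E(\hat F-\E\hat F)^t$ over sequences $(\lambda_1,S_1),\dots,(\lambda_t,S_t)$. A sequence contributes zero if some index lies in exactly one $S_a$. For any other sequence, let $r_a=|S_a\cap(S_1\cup\dots\cup S_{a-1})|$. An index lying in $d\geq2$ of the sets contributes $d-1$ to $\sum_ar_a$. So by (\ref{eq:xi}), the contribution of the sequence is at most
\[
2^{qt}\prod_{a=1}^t\omega_{\lambda_a}(\beta p)^{-r_a} .
\]
Moreover $\sum_ar_a\geq\frac12\sum_a|S_a|\geq t/2$, so the set $I=\{a:r_a>0\}$ has size at least $t/(2q)$.

Fix $I$. We bound the sum of $\omega_{\lambda_a}(\beta p)^{-r_a}$ over the choices of $(\lambda_a,S_a)$, given all earlier choices. For $a\notin I$ it is at most $2^q$. For $a\in I$, apply thinness to $W=S_1\cup\dots\cup S_{a-1}$, which has size at most $qt$. The sum is then at most
\[
2^q\sum_{r=1}^q(\beta p)^{-r}\,\frac{qt\,p^r}{M}\leq2^q\theta,\qquad\text{where }\theta=\frac{q^2t}{\beta^qM} .
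\]
There are at most $2^t$ sets $I$. Hence, if $\theta\leq1$,
\[
\E(\hat F-\E\hat F)^t\leq\big(2\cdot4^q\,\theta^{1/(2q)}\big)^t .
\]
Choose $\tau$ so that $t\leq\tau M$ implies $2\cdot4^q\theta^{1/(2q)}\leq\gamma/(2e)$. If $\tau M<2$ the claim is trivial. Otherwise take the largest even $t\leq\tau M$. Markov's inequality gives $\Pr[|\hat F-\E\hat F|>\gamma/2]\leq e^{-t}\leq e^{2-\tau M}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:channel}]
As in \cite{DGL}, we flatten the test. Let $\mathcal G$ contain, for every tree, each distinct query set of its leaves once, with the weight of the tree. Then $\wt(\mathcal G)\leq\Delta$, where $\Delta=1$ for a non-adaptive test and $\Delta=|\Xi|^q$ otherwise. We treat $\Delta$ as a constant. Let $K_j$ consist of the indexes of degree greater than $1/N_j$ in $\mathcal G$. Then $|K_j|\leq q\Delta N_j$, and this chain does not depend on the input.

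For a split $(j,R)$ with cores $B\subseteq C$, and for $\sigma\in\Xi^C$, let $F^-_\sigma(w)$ and $F^+_\sigma(w)$ be the weights of the early and of the late members of $\Acc(w_{\sigma,C})$. By Lemma \ref{lem:thin}, the functions $F^-_\sigma/\Delta$ and $F^+_\sigma/\Delta$ have the form required by Lemma \ref{lem:moment}, with $M=M_{j-1}$ and $M=M_j$ respectively.

Early sets miss $C\setminus B$, so $F^-_\sigma$ depends on $\sigma$ only through $\sigma_B$. There are thus $\exp(O(M_{j-1}/\Lambda))$ such functions. For $j<k$ there are $\exp(O(M_j/\Lambda))$ functions $F^+_\sigma$. For $j=k$ the value $F^+_\sigma$ does not depend on $w$, and is known exactly. Let $\gamma=gc/5$. By Lemma \ref{lem:moment} with accuracy $\gamma/\Delta$, and Observation \ref{obs:constants}, we can estimate all these functions within $\gamma$, for all splits at once, with probability at least $1-e^{-h}$.

The test accepts if, for some split and some $\sigma$, the two estimates sum to more than $s+2\gamma$. If $w\in L'$, then Lemma \ref{lem:split} applied to $\Acc(w)$ gives a split for which $\sigma=w_C$ has $F^-_\sigma(w)+F^+_\sigma(w)\geq s+5\gamma$. If $w$ is $(\epsilon+\zeta)$-far from $L$, then every $w_{\sigma,C}$ is $\epsilon$-far, so $F^-_\sigma(w)+F^+_\sigma(w)\leq s$ always. In both cases, accurate estimates give the correct answer.
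\end{proof}

\section{Lower bounds for the conversions}

A channel has {\em contraction at most $p$} if $\KL(P\Phi\,\|\,P'\Phi)\leq p\KL(P\,\|\,P')$ for all distributions $P,P'$ on $\Xi$, where $P\Phi$ is the output distribution for input distribution $P$. Sampling with probability $p$ satisfies this with equality.

The contraction of $(\pi,\rho)$-noisy sampling is at most $4|\Xi|\pi\rho^2$. This is trivial for $\rho>\frac12$. For $\rho\leq\frac12$, the divergence of the reports on a sampled index is at most their $\chi^2$ divergence, which is at most $2|\Xi|\rho^2\|P-P'\|^2$, and Pinsker's inequality applies. So the next theorem covers both kinds of samples.

\begin{theorem}\label{thm:lower}
Fix $q\geq2$ and $\delta\in(0,1)$, and let $k=k(q,\delta)$. There is $\epsilon_0<1$ such that for all $\epsilon\geq\epsilon_0$ and $\zeta>0$ with $\epsilon+\zeta<1$, the following holds for some constant $A$. Let $n,\ell\geq A$ and $r\geq1$, and put
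\[
X=\min\{1,\ \ell^{k-1}\ln(3r)/n\},\qquad p_0=X^{1/k+A/\ell}/A .
\]
There are at most $r$ properties in $\Xi^n$, each with a non-adaptive $(\epsilon,1,1-\delta,q)$-test, whose union has no $(\epsilon+\zeta)$-test with error $\frac13$ through any channel of contraction at most $p_0$.
\end{theorem}

Rejecting outright with probability $1-c$ turns these tests into $(\epsilon,c,s,q)$-tests. By the union bound, one of the properties has no $p_0$-sampling test with error $1/(3r)$. Since $X\geq1/n$, the factor $X^{A/\ell}$ is at least $n^{-A/\ell}$, which is bounded below by a constant when $|\Xi|\geq n^{\Omega(1)}$. This gives the third item of Theorem \ref{thm:main}.

\begin{theorem}\label{thm:loweradaptive}
Fix $q\geq2$ and $0<\delta<\epsilon<\epsilon+\zeta<1$, and let $k=2^q-1$. For some constant $A$ and all $n,\ell\geq A$, there is a property with an adaptive $(\epsilon,1,1-\delta,q)$-test and no $1$-sided $p_0$-sampling $(\epsilon+\zeta)$-test with error $\frac13$. Here $p_0$ is defined as above, with $r=1$.
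\end{theorem}

This matches Theorem \ref{thm:one} when $\delta\geq1-1/(2^q-1)$. Both lower bounds use the following standard secret sharing scheme from random linear codes.

\begin{lemma}\label{lem:code}
For every $\gamma\in(0,1)$ there are a finite field $\F$ and an integer $a_0\geq4/\gamma$ such that, for all $d\geq1$ and $b\geq a_0d$, there are $g_1,\dots,g_b\in\F^d$ with the following properties.
\begin{enumerate}
\item Every non-zero $z\in\F^d$ has $\langle g_a,z\rangle=0$ for at most $\gamma b$ values of $a$.
\item For any at most $d/2$ of the $g_a$, some $z$ with $z_1=1$ is orthogonal to all of them.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $a_0=\lceil4/\gamma\rceil$, $|\F|=2^{4a_0}$ and $b_0=a_0d$, so that $2^{b_0}=|\F|^{d/4}$. Choose $b_0$ vectors uniformly and independently. Some non-zero $z$ is orthogonal to $2d$ of them with probability at most $|\F|^d2^{b_0}|\F|^{-2d}$. The vector $(1,0,\dots,0)$ is spanned by at most $d/2$ of them with probability at most $2^{b_0}|\F|^{d/2}|\F|^{-d}$. These bounds sum to less than $1$, so some choice avoids both events. Repeat it cyclically to obtain $b$ vectors. Each is used at most $2b/b_0$ times, and $2d\cdot2b/b_0\leq\gamma b$.
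\end{proof}

\paragraph{The forest.}
Fix a small constant $\gamma$ with $(1-\gamma)^{k+1}>\epsilon+\zeta$, and take $\F$ and $a_0$ from Lemma \ref{lem:code}. Let
\[
d=\lfloor\ell/\log_2|\F|\rfloor\geq2,\qquad t=\lfloor d/2\rfloor+1,\qquad d'=1+\lfloor\log_{|\F|}r\rfloor=\Theta(\ln(3r)).
\]
We read letters as vectors through a fixed surjection $\Xi\to\F^d$. The construction uses only $\ell\leq\log_2|\Xi|$, and allows real values of $\ell$ and $r$. So by decreasing these two we may assume that $X$ is at most a sufficiently small constant. This changes the final bound only by a constant factor.

For a small constant $c_0$, set
\[
p=(c_0X)^{1/(k-(k-1)/t)},\qquad b=\lfloor t\,p^{-1+1/t}/6\rfloor,\qquad S=1+b+\dots+b^{k-1},\qquad m=\lfloor n/S\rfloor .
\]
The exponent in $p$ is $1/k+O(1/\ell)$, so $p\geq p_0$ for large $A$. We have $S=\Theta((\ell p^{-1+1/t})^{k-1})$, and hence $pn/S=\Theta(c_0d')$, with hidden constants independent of $c_0$. Choose $c_0$ so that $pm\leq d'/80$. Since $X$ is small, so is $p$, and therefore $b\geq a_0d$ and $m\geq a_0d'$.

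Take $m$ complete $b$-ary trees with $k$ levels each, and identify their nodes with distinct indexes. As $m\geq1/\gamma$, they occupy at least $(1-\gamma)n$ indexes. The other indexes play no role. Add an {\em apex}, which is not an index, whose children are the $m$ roots.

A node holding $z\in\F^d$ has the {\em secret} $z_1$, and gives its $a$'th child the {\em share} $\langle g_a,z\rangle$. The apex does the same with a vector of $\F^{d'}$, using Lemma \ref{lem:code} with parameters $d'$ and $m$.

Given $U$, call a node {\em exposed} if it belongs to $U$ or has more than $d/2$ exposed children. The apex is exposed if more than $d'/2$ roots are exposed.

\begin{lemma}\label{lem:exposed}
For $U\sim\mu_p$, the apex is exposed with probability at most $\frac1{20}$.
\end{lemma}

\begin{proof}
By induction from the leaves, every node is exposed with probability at most $2p$. Indeed, siblings are exposed independently, and $\binom bt(2p)^t\leq(2ebp/t)^t\leq p$. By Markov's inequality, the apex is exposed with probability at most $4pm/d'$.
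\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
For $z\in\F^{d'}$, let $L_z$ consist of the words in which, when the apex holds $z$, the secret of every node equals the share that it receives. Our properties are the $L_z$ with $z_1=0$. There are $|\F|^{d'-1}\leq r$ of them.

To test $L_z$, choose a uniformly random root-to-leaf path $v_1,\dots,v_k$, and a set $V$ from the first item of Lemma \ref{lem:path}. Query $v_j$ for $j\in V$, and reject if a violated equality is seen. If the path has a violation, then the test rejects with probability at least $f$. This includes a violation at the root, which is seen whenever $1\in V$.

Suppose that a fraction $\phi$ of the paths have a violation. Rewriting, from the top down, every node with a violation at or above it changes at most a $\phi$ fraction of each level, and gives a word of $L_z$. So every word is rejected with probability at least $f$ times its distance from $L_z$, and we may take $\epsilon_0=\delta/f$.

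Two different vectors give different shares to at least a $1-\gamma$ fraction of the children. Hence for $z\neq z'$, words of $L_z$ and $L_{z'}$ differ on at least a $(1-\gamma)^k$ fraction of each level. In particular, if $z'_1=1$, then every word of $L_{z'}$ is $(\epsilon+\zeta)$-far from the union of our properties.

Let $J\in\{0,1\}$ be a uniform bit. Give the apex a uniform vector with secret $J$. Then, from the top down, give each node a uniform vector whose secret is its share. Encode each vector by a fixed letter, and put a fixed letter in the unused indexes. A test for the union, run on the resulting word $w$, would guess $J$ with probability at least $\frac23$.

Fix $U$. We claim that if a node $v$, or the apex, is not exposed, then the distribution of the sampled letters in its subtree does not depend on its secret. This is clear for leaves. In general $v$ is not sampled, and given its vector the subtrees of its children are independent. By induction, the distribution depends on this vector only through the shares of the exposed children. By the second item of Lemma \ref{lem:code}, a translation changes the secret by any desired amount while preserving those shares. This proves the claim. With Lemma \ref{lem:exposed}, it gives $I(J;w_U\mid U)\leq\frac1{20}$, measured in bits.

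Finally we use the comparison with the erasure channel from \cite{PW}. Replace the channel by $p$-sampling, one index $i$ at a time, and let $O$ denote the current outputs at the other indexes. Contraction gives $I(J;Y_i\mid O)\leq p\,I(J;w_i\mid O)$, and for $p$-sampling equality holds. So no replacement decreases the information about $J$, and $I(J;Y_1,\dots,Y_n)\leq\frac1{20}$. By Fano's inequality, guessing $J$ with probability $\frac23$ requires more than $0.08$ bits.
\end{proof}

For partial tests, large proximity parameters are not needed. Pair each $L_z$ with its $\epsilon$-neighborhood. The test above works for this pair with every proximity parameter, while the words with $J=1$ are $\zeta$-far from all the neighborhoods. So the bound also applies to converting partial $\zeta/2$-tests to $\zeta$-tests, the setting of the $2$-sided theorem of \cite{FLV}.

\begin{proof}[Proof of Theorem \ref{thm:loweradaptive}]
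Use the forest with $k=2^q-1$, $r=1$ and $(k+1)\gamma\leq\epsilon-\delta$. Call a node {\em active} if its vector is non-zero. Let $L$ consist of the words in which all roots are active, and every other node that receives a non-zero share is active.

The test chooses a uniformly random root-to-leaf path $v_1,\dots,v_k$, and extends it by an imaginary active $v_0$ and an imaginary inactive $v_{k+1}$. Since $k+1=2^q$, binary search with $q$ queries finds an active $v_j$ followed by an inactive $v_{j+1}$, and reads whichever of the two are real. The test rejects if $j=0$, or if $1\leq j<k$ and $v_{j+1}$ receives a non-zero share. It never rejects a word of $L$.

Activating all nodes gives a word of $L$, and all but a $1/b\leq\gamma$ fraction of the nodes are leaves. So for an $\epsilon$-far word, $v_k$ is inactive with probability at least $\epsilon-\gamma$. With probability at most $k\gamma$, some active node on the path gives its successor a zero share. Hence the test rejects with probability at least $\epsilon-(k+1)\gamma\geq\delta$.

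Let $w$ be a word in which all nodes are inactive. In a word of $L$, at least a $(1-\gamma)^{k-1}$ fraction of each level is active, so $w$ is $(\epsilon+\zeta)$-far from $L$. Since $d'=1$ and exposure is monotone in $U$, Lemma \ref{lem:exposed} shows that for $U\sim\mu_{p_0}$ no root is exposed with probability at least $\frac{19}{20}$.

In that case, leave the exposed nodes unchanged, and give every other node a non-zero vector whose shares for its exposed children are zero. Lemma \ref{lem:code} provides such vectors. The resulting word is in $L$ and agrees with $w$ on $U$, so a $1-sided$ test must accept.
\end{proof}

\section{Implications of the results}

In this section $q,c,s,\zeta$ are fixed and $k=k(q,1-s/c)$.

\begin{corollary}\label{cor:multi}
Any $r$ properties in $\Xi^n$ that have $(\epsilon,c,s,q)$-tests admit a sample-based multitest with proximity parameter $\epsilon+\zeta$, using
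\[
O\left((n\log|\Xi|)^{1-1/k}(\log2r)^{1/k}\right)
\]
samples in expectation. The same bound holds for testing their union, and for partial tests.
\end{corollary}

\begin{proof}
Apply Theorem \ref{thm:two} with $h=\ln(10r)$, and run all $r$ tests on one sample.
\end{proof}

Together with Theorem \ref{thm:lower}, this locates the limit of sample-based conversion. A sample of size $o(n)$ can be guaranteed exactly when $(\log|\Xi|)^{k-1}\log2r=o(n)$. For one property, the condition is $\log|\Xi|=o(n^{1/(k-1)})$.

In a $\mathcal{MAP}$ for $L$, the verifier has free access to a proof string and makes $q$ queries to the input. Every word of $L$ is accepted with probability at least $c$ for some proof, and every $\epsilon$-far word is accepted with probability at most $s$ for all proofs.

\begin{corollary}\label{cor:map}
If $L$ has such a $\mathcal{MAP}$ with proofs of $m\geq1$ bits, then it has an $(\epsilon+\zeta)$-test with $O((n\log|\Xi|)^{1-1/k}m^{1/k})$ queries. Consequently, if $(\epsilon+\zeta)$-testing $L$ requires $Q$ queries, then $m=\Omega(Q^k/(n\log|\Xi|)^{k-1})$.
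\end{corollary}

\begin{proof}
For each proof string, the verifier is a partial test for $(L',L)$, where $L'$ consists of the words of $L$ that it accepts with probability at least $c$. These $2^m$ sets cover $L$. Apply Corollary \ref{cor:multi}, and abort if the sample is more than ten times its expected size.
\end{proof}

We end with some concrete applications.

\begin{itemize}
\item Over a fixed alphabet, every property that requires $\Omega(n)$ queries to test requires proofs of length $\Omega(n)$ in every constant-query $\mathcal{MAP}$ with a smaller proximity parameter. Such bounds were known for particular properties \cite{FGL,MAP}, while the general statements of \cite{FLV,DGL} give a small power of $n$. This applies, for example, to the 3CNF properties of \cite{BHR}.
\item For $3$-colorability of bounded-degree graphs, the alphabet has size $O(n)$ and testing requires $\Omega(n)$ queries \cite{BOT}. For small $\epsilon$, a constant-query $\mathcal{MAP}$ therefore needs $\Omega(n/\log^{k-1}n)$ proof bits.
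\item Let $\Xi=\{0,1\}$ and $r=2^{o(n)}$. Suppose that the owner of each bit publishes it after flipping it with probability $(1-\rho)/2$. This is randomized response, with local differential privacy parameter $\ln\frac{1+\rho}{1-\rho}$. By Theorem \ref{thm:channel}, some $\rho=O((\log(2r)/n)^{1/(2k)})$ suffices for a multitest of any $r$ properties having $(\epsilon,c,s,q)$-tests. The owners need not know which properties are tested.
\end{itemize}

\end{document}
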